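\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}[1]{\textup{(A$_{#1}$)}}
\newcommand{\cB}[1]{\textup{(B$_{#1}$)}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Fatness, Flatness, and Few Hubs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
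Filtser, Le, M\"ahlmann, Pilipczuk, and Pilipczuk recently showed that a length space with no shallow $\delta$-fat $K_h$ minor is \emph{drill-flat}: every large set of points has a sizable subset that is $\alpha$-scattered once a few balls of radius $\beta$ are removed. We give a short and elementary proof. A lexicographic descent selects the centers of the balls, and a union bound produces a fat minor if $h$ centers get selected.

The proof also gives a stronger theorem. It works for $\beta\geq 8\delta$ rather than $\beta\geq 25\sqrt{\alpha\delta}$, which answers a question of these authors, and it removes $h-1$ balls rather than $\Oh(h\alpha/\beta)$. The same argument proves their theorem on induced minors, with drill radius $3$ rather than $37$.
\end{abstract}

\section{Introduction}

\noindent\textbf{Clustering and metric sparsity.}
Abbasi et al.~\cite{Abbasi} designed parameterized approximation schemes for many clustering problems, under the assumption that the metric has no long \emph{scatters}. Here, an \emph{$(\eps,r)$-scatter} of order $\ell$ consists of points $a_1,\ldots,a_\ell,b_1,\ldots,b_\ell$ with $\dist(a_i,b_i)>(1+\eps)r$ for all $i$ and $\dist(a_i,b_j)\leq r$ for all $i<j$. Bourneuf and Ma.~Pilipczuk~\cite{BP} verified this assumption in edge-weighted minor-free graphs. Their route leads through a metric form of \emph{flatness}, or \emph{uniform quasi-wideness}, the property that characterizes nowhere dense graph classes~\cite{NOdM}.

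\medskip
\noindent\textbf{Fat minors,} due to Georgakopoulos and Papasoglu~\cite{GP}, are minors whose branch sets keep a distance $\delta$ from one another; see Section~\ref{sec:prelims} for definitions. A space that excludes $H$ as a fat minor need not be quasi-isometric to an $H$-minor-free graph~\cite{DHIM}, so results on minor-free graphs do not transfer automatically. Filtser, Le, M\"ahlmann, Ma.~Pilipczuk, and Mi.~Pilipczuk~\cite{FLMPP} showed that metric flatness does carry over, in the following form.

\begin{definition}[Drill-flatness~\cite{FLMPP}]
Let $G$ be a length space. For $Z\subseteq G$, call $B\subseteq G$ \emph{$(\alpha,Z)$-scattered} if any two points of $B\setminus Z$ are at distance more than $\alpha$ in $G-Z$. The space is \emph{$(\alpha,\beta)$-drill-flat} with \emph{overhead} $N\colon\N\to\N$ and \emph{budget} $s$ if, for all $m\in\N$, every set of at least $N(m)$ points has an $m$-element subset that is $(\alpha,\Ball(X,\beta))$-scattered for some set $X$ of at most $s$ points.
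\end{definition}

Their main result~\cite[Theorem~1.2]{FLMPP} states that for $\beta\geq25\sqrt{\alpha\delta}$, excluding $K_h$ as a $2\alpha$-shallow $\delta$-fat minor implies $(\alpha,\beta)$-drill-flatness with
\begin{equation}\label{eq:old}
N(m)\leq m^{2^{\Oh(h\alpha/\beta)}}\qquad\text{and}\qquad s\leq\Oh(h\alpha/\beta).
\end{equation}
They ask whether a drill radius $\beta$ proportional to $\delta$ is enough.

\medskip
\noindent\textbf{A short proof.}
We prove the following statement. It contains their theorem, as we check in Section~\ref{sec:finish}, and it answers their question.

\begin{restatable}[Drill-flatness with few hubs]{theorem}{mainthm}\label{thm:main}
Let $h\geq2$ be an integer and let $\alpha,\beta,\delta>0$ satisfy $\beta\geq\min(\alpha,8\delta)$. If a length space $G$ excludes $K_h$ as an $\alpha$-shallow $\delta$-fat minor, then $G$ is $(\alpha,\beta)$-drill-flat with budget $h-1$ and overhead
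\[
N(m)=\max(m,h^4q)^{q^h},\qquad\text{where }q=\lfloor4\alpha/\beta\rfloor+3.
\]
\end{restatable}

The proof in~\cite{FLMPP} follows the classic induction on the radius~\cite{NOdM,PST}. It increases the scatteredness in $\Theta(\alpha/\beta)$ rounds, each of which runs an inner iteration and widens the holes drilled earlier. It uses two different constructions of fat minors and a density theorem of Alon, Krivelevich, and Sudakov.

We work with the radius $\alpha$ from the start, and we use no outside results. We keep a set $S$ of points and a list of \emph{hubs}. Every point of $S$ has a short path to the vicinity of every hub, and this path avoids the holes around the earlier hubs. If many points of $S$ can reach one spot, we make it a new hub. If the spot is closer to them than an existing hub, we let it \emph{replace} that hub, and we forget the later ones. The list of path lengths decreases lexicographically, so this process stops. If it stops with fewer than $h$ hubs, a greedy choice finds the scattered set. If it stops with $h$ hubs, then the paths are well spread, and joining every two hubs through a random point of $S$ gives a fat $K_h$. Holes never have to grow, which is why $\beta$ does not depend on $\alpha$.

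Several ingredients are known. Deleting popular points, and bounding their number by exhibiting a clique minor, is common to the proofs in~\cite{ADK,NOdM,PST,FLMPP}. For ordinary minors, a budget independent of the radius goes back to Atserias, Dawar, and Kolaitis~\cite{ADK}. Restricting to the sets that share a popular element is the idea behind the sunflower lemma~\cite{ER}, and steps of this kind are used to derive flatness from weak coloring numbers~\cite{Nadara,BP}. Sampling from a well-spread system of paths was used by Korhonen and Lokshtanov~\cite{KL} to find induced minors, and by Bonnet, Le, Pilipczuk, and Pilipczuk~\cite{BLPP} to find fat minors. Our contribution is the replacement of hubs, which supplies such a system directly.

\medskip
\noindent\textbf{Consequences for scatters.}
As anticipated in~\cite{FLMPP}, a linear drill radius bounds scatters already at distances $r\geq\Omega(\delta/\eps)$.

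\begin{restatable}{corollary}{scattercor}\label{cor:scatter}
Let $h\geq2$, $\eps\in(0,1)$, $\delta>0$, and $r\geq24\delta/\eps$. If a length space excludes $K_h$ as a $2r$-shallow $\delta$-fat minor, then its $(\eps,r)$-scatters have order less than $2^{(54/\eps)^{h+1}}$.
\end{restatable}

The previous bound~\cite[Theorem~1.3]{FLMPP} was $2^{2^{\Oh(h/\eps)}}$, for $r\geq\Omega(\delta/\eps^2)$. The new one is of the kind known for minor-free graphs~\cite{BP}.

\medskip
\noindent\textbf{Drill-flatness and induced minors.}
In an unweighted graph, drill-flatness is defined in the same way, with vertices as the points. Our argument needs only small changes to give the following.

\begin{restatable}{theorem}{inducedthm}\label{thm:induced}
Let $h\geq2$ and $d\geq1$ be integers. If a graph $G$ excludes the $1$-subdivision of $K_h$ as a $2d$-shallow induced minor, then $G$ is $(2d,3)$-drill-flat with budget $h-1$ and overhead $\max(m,h^4q)^{q^h}$, where $q=2d+2$.
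\end{restatable}

This strengthens~\cite[Theorem~1.5]{FLMPP}, which has drill radius $37$, budget $hd$, and overhead $m^{2^{\Oh(hd)}}$. We do not settle the question from~\cite{FLMPP} of whether radius $1$ is possible.

\section{Preliminaries}\label{sec:prelims}

\subsection{Length spaces}

In a \emph{length space} $G$, the distance between two points is the infimum of the lengths of the paths joining them. A single point counts as a path, and a \emph{walk} is a concatenation of finitely many paths. The space $G-Z$ has point set $G\setminus Z$, and its distances are measured along paths that avoid $Z$. We write $\Ball(X,\beta)$ for the set of points at distance at most $\beta$ from $X$; it is empty when $X$ is.

\subsection{Fat and induced minors}

A \emph{$\delta$-fat model} of a graph $H$ in $G$ assigns an arc-connected \emph{branch set} $\phi(o)\subseteq G$ to each $o\in V(H)\cup E(H)$. The branch set of an edge must meet those of its two endpoints, and every other pair of branch sets must be at distance at least $\delta$. The model is \emph{$\rho$-shallow} if each branch set has radius at most $\rho$, measured along paths inside that set. A finite union of walks of length at most $\rho$ with a common endpoint is arc-connected and has radius at most $\rho$ in this sense.

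A \emph{$\rho$-shallow induced model} of $H$ in a graph $G$ assigns to the vertices of $H$ disjoint vertex sets, each inducing a connected subgraph of radius at most $\rho$. Two of these sets must be adjacent exactly when the corresponding vertices of $H$ are. In both settings, $G$ \emph{excludes} $H$ if it has no model of the stated kind.

\subsection{Greedy selection}

\begin{observation}\label{obs:greedy}
Let $S$ be finite and nonempty, and let $m\geq 1$. Suppose that each $a\in S$ is assigned a set $D_a\ni a$ of size at most $|S|/m$. Then we can pick $m$ points of $S$, one after another, so that none lies in $D_a$ for an earlier pick $a$. Indeed, fewer than $m$ such sets cannot cover $S$.
\end{observation}

\part{Length spaces}

\section{From hubs to a fat minor}\label{sec:minor}

In this section we describe the configuration that our proof maintains, and we show that it yields a fat minor once it has $h$ hubs. The constants are those of a space rescaled so that $\beta=4$.

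Given points $v_1,v_2,\ldots$ of a length space $G$, called \emph{hubs}, let
\[
Z_i\coloneqq\Ball(\{v_1,\ldots,v_{i-1}\},4).
\]
For $v\in G$ and $t\in\N$, let $R_i(v,t)$ be the set of points $a$ such that some path of length at most $t$ starts at $a$, avoids $Z_i$, and ends at distance less than $1$ from $v$. Note that $R_i$ depends only on the first $i-1$ hubs. For a finite nonempty set $S\subseteq G$, a number $M\geq1$, and integers $t_1,t_2,\ldots$, we consider two conditions:
\begin{itemize}
\item[\cA{i}] $S\subseteq R_i(v_i,t_i)$.
\item[\cB{i}] $|S\cap R_i(v,t_i-1)|<|S|/M$ for every $v\in G$.
\end{itemize}
Here $R_i(v,-1)=\emptyset$. In words, all of $S$ can reach the $i$th hub, but only a small part of $S$ can reach any given spot by paths that are one unit shorter.

\begin{lemma}\label{lem:minor}
Let $h\geq2$, $q\geq5$, and $M\geq h^4q$. Suppose that for each $i\in\{1,\ldots,h\}$ we have $1\leq t_i\leq q-2$ and both \cA{i} and \cB{i} hold. Then $G$ has a $(q-3)$-shallow $\frac12$-fat model of $K_h$.
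\end{lemma}

\begin{proof}
For each $i$ and each $a\in S$, fix a path $P_{i,a}$ witnessing $a\in R_i(v_i,t_i)$, and continue it to $v_i$ along a path of length less than $1$. Cut the resulting walk into two parts that share the cut point. The \emph{leg} $Q_{i,a}$ is the longest initial segment of $P_{i,a}$ of length at most $t_i-1$. The \emph{foot} $F_{i,a}$ is the rest, so it has length less than $2$ and ends at $v_i$. If $\dist(v,Q_{i,a})<1$, then $a\in R_i(v,t_i-1)$. Hence, by \cB{i}, a uniformly random $a\in S$ satisfies
\begin{equation}\label{eq:spread}
\Pr\big[\dist(v,Q_{i,a})<1\big]<1/M\qquad\text{for every fixed }v\in G.
\end{equation}

Let $K_h$ have vertex set $\{1,\ldots,h\}$. For each edge $e=ij$, draw $a_e\in S$ uniformly and independently, and set
\[
\phi(e)\coloneqq Q_{i,a_e}\cup Q_{j,a_e},\qquad
W_e\coloneqq F_{i,a_e}\cup\phi(e)\cup F_{j,a_e},\qquad
\phi(i)\coloneqq\bigcup_{f\ni i}F_{i,a_f}.
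\]

Fix distinct edges $e,f$ and condition on $a_f$. As $W_f$ is a walk of length less than $2q$, there are $2q$ points such that every point of $W_f$ is within distance $\frac12$ of one of them. If $\dist(\phi(e),W_f)<\frac12$, then one of the two legs in $\phi(e)$ is at distance less than $1$ from one of these points. By~\eqref{eq:spread}, this has probability less than $4q/M$. There are fewer than $h^4/4$ ordered pairs $(e,f)$, and $M\geq h^4q$. So we can fix an outcome in which
\begin{equation}\label{eq:far}
\dist(\phi(e),W_f)\geq\tfrac12\qquad\text{for all distinct edges }e,f.
\end{equation}

We check that $\phi$ is the required model. The set $\phi(e)$ has radius at most $q-3$ around $a_e$, the set $\phi(i)$ has radius at most $2\leq q-3$ around $v_i$, and they meet whenever $i\in e$. By~\eqref{eq:far}, $\phi(e)$ is at distance at least $\frac12$ from $\phi(f)\subseteq W_f$ for every $f\neq e$, and from $\phi(i)\subseteq\bigcup_{f\ni i}W_f$ for every $i\notin e$. Finally, let $i<j$. Every point of $\phi(j)$ is within distance $1$ of some path $P_{j,a}$, and this path avoids $\Ball(v_i,4)$. Since $\phi(i)\subseteq\Ball(v_i,2)$, we get $\dist(\phi(i),\phi(j))\geq4-1-2=1$.
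\end{proof}

\section{Drill-flatness when a fat minor is excluded}

In this section we prove Theorem~\ref{thm:main}. We find the hubs in Section~\ref{sec:hubs} and drill around them in Section~\ref{sec:finish}.

\subsection{Choosing the hubs}\label{sec:hubs}

In the next lemma, the value $t_i=q-1$ marks a position that has no hub.

\begin{lemma}\label{lem:hubs}
Let $h,q,M\geq2$ be integers and let $A\subseteq G$ be a finite set with $|A|\geq M^{q^h}$. Then there are a set $S\subseteq A$ with $|S|\geq M$, hubs $v_1,\ldots,v_k$ with $0\leq k\leq h$, and integers
\[
t_1,\ldots,t_k\in\{0,\ldots,q-2\},\qquad t_{k+1}=\cdots=t_h=q-1,
\]
such that \cA{i} holds for all $i\leq k$ and \cB{i} holds for all $i\leq\min(k+1,h)$.
\end{lemma}

\begin{proof}
Start with $S=A$, $k=0$, and $t_1=\cdots=t_h=q-1$. As long as \cB{i} fails for some $i\leq\min(k+1,h)$ and some point $v$, replace $S$ by $S\cap R_i(v,t_i-1)$. Then set $v_i\coloneqq v$ and $k\coloneqq i$, decrease $t_i$ by one, and reset $t_j\coloneqq q-1$ for all $j>i$.

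After this step \cA{i} holds by construction. The conditions \cA{j} for $j<i$ still hold, because $S$ has only shrunk and the first $i-1$ hubs are unchanged. Also $t_i\geq0$, because the new set $S$ is nonempty. Each step keeps at least a $1/M$ fraction of $S$, and it makes the word $(t_1,\ldots,t_h)\in\{0,\ldots,q-1\}^h$ lexicographically smaller. So the process ends after at most $q^h-1$ steps, with $|S|\geq M$.
\end{proof}

\subsection{Drilling}\label{sec:finish}

\mainthm*

\begin{proof}
The case $m\leq1$ is trivial. Let $m\geq2$ and $M\coloneqq\max(m,h^4q)$, and let $A\subseteq G$ have size $M^{q^h}\geq m^2$. If some ball of radius $\beta$ contains $m$ points of $A$, then drilling this one ball makes them scattered. So assume that no such ball exists. If $\alpha\leq\beta$, then we are done with $X=\emptyset$, by Observation~\ref{obs:greedy} for the sets $D_a=A\cap\Ball(a,\beta)$.

Hence we may assume that $\alpha>\beta\geq8\delta$. Rescale the metric so that $\beta=4$. Then
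\[
\delta\leq\tfrac12,\qquad q\geq7,\qquad q-3\leq\alpha<q-2.
\]
Apply Lemma~\ref{lem:hubs}. No $t_i$ equals $0$, for otherwise \cA{i} would put the $|S|\geq m$ points of $S$ inside $\Ball(v_i,1)$. If $k=h$, then Lemma~\ref{lem:minor} gives an $\alpha$-shallow $\delta$-fat model of $K_h$, a contradiction.

So $k\leq h-1$. Let $X\coloneqq\{v_1,\ldots,v_k\}$ and $Z\coloneqq\Ball(X,\beta)=Z_{k+1}$. For $a\in S$, define
\[
D_a\coloneqq\{a\}\quad\text{if }a\in Z,\qquad\qquad D_a\coloneqq S\cap R_{k+1}(a,q-2)\quad\text{otherwise}.
\]
In the second case $D_a$ contains every $b\in S\setminus Z$ with $\dist_{G-Z}(a,b)\leq\alpha$, since $\alpha<q-2$. In both cases $|D_a|\leq|S|/M\leq|S|/m$, by $|S|\geq M$ and by \cB{k+1} with $t_{k+1}=q-1$, respectively. Observation~\ref{obs:greedy} now gives an $(\alpha,Z)$-scattered subset of $S$ of size $m$.
\end{proof}

Let us confirm that Theorem~\ref{thm:main} implies~\cite[Theorem~1.2]{FLMPP}. That statement is vacuous for $h\leq1$, so let $h\geq2$. Its hypotheses imply ours, because $25\sqrt{\alpha\delta}\geq\sqrt{\alpha\cdot8\delta}\geq\min(\alpha,8\delta)$ and an $\alpha$-shallow model is $2\alpha$-shallow. For $m\leq1$, overhead $m$ suffices. For $m\geq2$ and $\alpha>\beta$, we have $h-1\leq h\alpha/\beta$ and $q\leq7\alpha/\beta$, and hence
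\[
N(m)\leq m^{h^4q^{h+1}}\leq m^{2^{\Oh(h\log q)}}\leq m^{2^{\Oh(h\alpha/\beta)}},
\]
which is~\eqref{eq:old}. For $\alpha\leq\beta$, the first paragraph of the proof gives overhead $m^2$ and budget $1$. (In this range the budget in~\cite{FLMPP} is also $1$, and $\alpha/\beta$ in~\eqref{eq:old} is to be rounded up.)

\begin{remark}
The exponent $q^h$ can be lowered to $\binom{q+h-1}{h}$. In Lemma~\ref{lem:hubs}, always choose the least $i$ for which \cB{i} fails. If $i>1$, then $t_{i-1}<t_i$, since otherwise $R_i(v,t_i-1)\subseteq R_{i-1}(v,t_{i-1}-1)$ and \cB{i-1} would fail as well. So the word $(t_1,\ldots,t_h)$ stays non-decreasing, and there are only $\binom{q+h-1}{h}$ such words.
\end{remark}

\section{Scatters in fat-minor-free spaces}

For the corollary, and only here, we use a known reduction~\cite[Lemma~5.4]{FLMPP}, which follows~\cite[Lemma~4.1]{BP}. It says that for $\eps\in(0,1)$, a length space that is $(2r,\eps r/3)$-drill-flat with overhead $N$ and budget $s$ has no $(\eps,r)$-scatter of order $N\big(2(2+\lfloor6/\eps\rfloor)^s+1\big)$.

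\scattercor*

\begin{proof}
Apply Theorem~\ref{thm:main} with $\alpha=2r$ and $\beta=\eps r/3\geq8\delta$, so that $27\leq q\leq27/\eps$. Both $m\coloneqq2(2+\lfloor6/\eps\rfloor)^{h-1}+1$ and $h^4q$ are at most $q^{h+1}$. Therefore $N(m)\leq q^{(h+1)q^h}\leq2^{(2q)^{h+1}}$, and the reduction finishes the proof.
\end{proof}

\part{Unweighted graphs}

\section{Drill-flatness when an induced minor is excluded}

In this section we repeat the argument with closed neighborhoods $N_G[v]$ in place of unit balls.

\inducedthm*

\begin{proof}
Redefine $Z_i\coloneqq\Ball(\{v_1,\ldots,v_{i-1}\},3)$, and let $R_i(v,t)$ be the set of vertices joined to $N_G[v]$ by a path of length at most $t$ in $G-Z_i$. Lemma~\ref{lem:hubs} remains true, as its proof uses only that $R_i$ is determined by the first $i-1$ hubs. Let $m\geq2$, $M\coloneqq\max(m,h^4q)$, and $|A|=M^{q^h}$, and apply the lemma. As before, we may assume that no ball of radius $3$ contains $m$ vertices of $A$, and so every $t_i$ is at least $1$. If $k<h$, then the sets $D_a$ from the proof of Theorem~\ref{thm:main} give the required scattered set, since $q-2=2d$.

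Suppose that $k=h$. For $a\in S$, let $P_{i,a}$ be a path witnessing $a\in R_i(v_i,t_i)$, with last vertex $u_{i,a}\in N_G[v_i]$. Let $Q_{i,a}$ be its longest initial segment of length at most $t_i-1$. We identify paths with their vertex sets. For each edge $e=ij$ of $K_h$, draw $a_e\in S$ uniformly and independently, and set
\[
C_e\coloneqq Q_{i,a_e}\cup Q_{j,a_e},\qquad
W_e\coloneqq P_{i,a_e}\cup P_{j,a_e}\cup\{v_i,v_j\},\qquad
\phi(i)\coloneqq\{v_i\}\cup\{u_{i,a_f}\colon f\ni i\}.
\]
We have $|W_f|\leq2q$ for every edge $f$. By \cB{i} and \cB{j}, the set $C_e$ meets any fixed $N_G[v]$ with probability less than $2/M$. So the union bound from Lemma~\ref{lem:minor} gives an outcome with $\dist(C_e,W_f)\geq2$ for all distinct edges $e,f$. In particular, $C_e$ is at distance at least $2$ from $C_f$ for $f\neq e$, and from $\phi(l)$ for $l\notin e$. For $i<j$, the vertices $u_{j,a}$ are at distance at least $4$ from $v_i$, and so $v_j$ is at distance at least $3$ from $v_i$. Since $\phi(i)\subseteq N_G[v_i]$, we get $\dist(\phi(i),\phi(j))\geq2$.

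For $e=ij$, the set $C_e$ is connected, and it meets or is adjacent to each of $\phi(i)$ and $\phi(j)$. Let $\phi(e)$ be the interior of a shortest path from $\phi(i)$ to $\phi(j)$ in $G[\phi(i)\cup C_e\cup\phi(j)]$. Then $\phi(e)$ is a nonempty subset of $C_e$ that is disjoint from, and adjacent to, both $\phi(i)$ and $\phi(j)$. It induces a path on at most $|C_e|\leq4d$ vertices, so its radius is at most $2d$. Each $\phi(i)$ has radius at most $1$. Thus $\phi$ is a $2d$-shallow induced model of the $1$-subdivision of $K_h$, a contradiction.
\end{proof}

\end{document}
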